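\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\andSep}{\quad\text{and}\quad}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ca}{$C^*$-algebra}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{pbmIntro}[thmIntro]{Problem}

\title{Lie ideals in C*-algebras with a left invertible commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05. Secondary 16W10, 16W25, 17B60, 47B47.}
\keywords{Lie ideals, $C^*$-algebras, properly infinite, commutators, Jordan derivations}

\begin{document}

\begin{abstract}
We give a short proof of Thiel's theorem that each Lie ideal of a unital, properly infinite \ca{} is commutator equivalent to exactly one two-sided ideal.
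The proof replaces matrix decompositions by a single left invertible commutator, and it needs only the Leibniz rule, the Jacobi identity and the Neumann series.

Combined with a theorem of Bre\v{s}ar, its first step also extends the result to unital \ca{s} without tracial states.
\end{abstract}

\maketitle

\section{Introduction}

A linear subspace $L$ of a \ca{} $A$ is a \emph{Lie ideal} if $[A,L] \subseteq L$, where $[A,L]$ is the span of the commutators $[a,x]=ax-xa$ with $a \in A$ and $x \in L$.
Since Herstein's work on simple rings \cite{Her55}, the aim has been to describe Lie ideals through two-sided ideals.
Bre\v{s}ar, Kissin, and Shulman \cite{BKS08} made this precise in three ways.
For a subspace $K \subseteq A$, put $T(K) := \{ a \in A : [A,a] \subseteq K \}$.
If $I$ is a two-sided ideal, then $L$ is called
\begin{itemize}
\item \emph{commutator equivalent to} $I$ if $[A,L]=[A,I]$;
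\item \emph{embraced by} $I$ if $[A,I] \subseteq L \subseteq T([A,I])$;
\item \emph{related to} $I$ if $[A,I] \subseteq L \subseteq T(I)$.
\end{itemize}
Each condition implies the next, because $[A,L] \subseteq L$ and $[A,I] \subseteq I$.

\begin{pbmIntro}[{Robert \cite[Question~1.12]{Rob16}}]
In which \ca{s} is each Lie ideal commutator equivalent to a two-sided ideal? Does this hold in all of them?
\end{pbmIntro}

It holds in von Neumann algebras by \cite[Theorem~5.19]{BKS08}, which builds on work of Fong, Miers, and Sourour \cite{FMS82}.
Marcoux \cite{Mar95} proved that Lie ideals in $M_n(B)$, for unital $B$ and $n \geq 2$, are related to two-sided ideals.
Developing these methods further, Thiel settled the properly infinite case.
The purpose of this note is to give a simpler proof of his theorem.

\begin{thmIntro}[{Thiel \cite[Theorem~5.3]{Thi26}; see \ref{prp:PropInf}}]
\label{thm:Main}
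If $A$ is a unital, properly infinite \ca{} and $L \subseteq A$ is a Lie ideal, then $L$ is commutator equivalent to, embraced by, and related to $I := A[A,L]A$.
It is related to no other two-sided ideal.
\end{thmIntro}

The proof in \cite{Thi26} embeds $\mathcal{O}_\infty$ into $A$ and applies a result of Perera and R{\o}rdam to obtain a unital $*$-homomorphism $M_2(\CC) \oplus M_3(\CC) \to A$.
It then splits $A$ into four corners, and a series of lemmas follows $L$, $I$ and their commutators through these corners.
Pop's theorem on sums of commutators \cite{Pop02} finishes the argument.

We use no decomposition of $A$.
The heart of the matter is to show that
\[
[a,c[b,x]] \in [A,[A,L]] \qquad (a,b,c \in A,\ x \in L).
\]
This follows from the Leibniz rule whenever $[a,b]$ is left invertible.
That hypothesis is an \emph{open} condition on $(a,b)$, while the expression is \emph{bilinear} in $(a,b)$.
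Hence one such pair gives the conclusion for all pairs, and two isometries with orthogonal ranges form such a pair.
Sections~\ref{sec:LeftInv} and~\ref{sec:PropInf} contain the complete proof, which relies on no cited result.

Several ingredients have precedents.
The first identity in the proof of Lemma~\ref{prp:Diagonal} appears in work of Shulman and Shulman \cite[Section~2]{SS08}, and Lee and Lin \cite{LL24} study ideals contained in $L+aL$ for prime rings.
Lemma~\ref{prp:OnePair} is modelled on the theory of Jordan derivations $d$: Herstein \cite{Her57} showed that $[a,b]$ annihilates $d(ab)-d(a)b-ad(b)$, and Cusack \cite{Cus75} treated rings with a commutator that is not a zero divisor.
The last step, from $A=[A,A]$ to $[A,L]=[A,[A,L]]$, is the same as in \cite[Lemma~5.1]{Thi26}.

In Section~\ref{sec:NoChar}, which is not needed for Theorem~\ref{thm:Main}, we make the link with Jordan derivations explicit.
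A theorem of Bre\v{s}ar \cite{Bre05} then yields the following answer to \cite[Question~2.12]{Thi26}.

\begin{thmIntro}[{\ref{prp:NoChar}}]
In a unital \ca{} without characters, each Lie ideal is related to exactly one two-sided ideal.
If there are no tracial states, then the two are commutator equivalent.
\end{thmIntro}

\subsection*{Conventions}

Neither Lie ideals nor two-sided ideals are assumed to be closed.
Products and commutators of subspaces are understood as linear spans.

\section{Lie ideals in C*-algebras with a left invertible commutator}
\label{sec:LeftInv}

In this section, $A$ is a unital \ca{}.
We show that one left invertible commutator suffices to relate each Lie ideal to a unique two-sided ideal; see Theorem~\ref{prp:Related}.

If $L$ is a Lie ideal, then so is $[A,L]$.
Moreover, $xa=ax-[a,x]$ shows that $ALA=AL$, and that $La \subseteq L+aL$ for all $a \in A$.

\begin{lma}
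\label{prp:Diagonal}
Let $L \subseteq A$ be a Lie ideal, and let $a \in A$.
Then
\[
a[a,L] \subseteq [A,L], \andSep
\big[ a,A[a,L] \big] \subseteq [A,L].
\]
\end{lma}
\begin{proof}
Let $x \in L$ and $c \in A$.
The first inclusion holds since
\[
2a[a,x] = [a^2,x] + [a,[a,x]].
\]
Next, we have $c[a,x] = [ca,x]-[c,x]a \in L+La \subseteq L+aL$, and therefore
\[
[a,c[a,x]] \in [a,L] + a[a,L] \subseteq [A,L]. \qedhere
\]
\end{proof}

\begin{lma}
\label{prp:OnePair}
Let $L \subseteq A$ be a Lie ideal, and let $a,b \in A$ be such that $[a,b]$ is left invertible.
Then
\[
\big[ a,A[b,L] \big] \subseteq [A,[A,L]].
\]
\end{lma}
\begin{proof}
Choose $w \in A$ with $w[a,b]=1$.
By the Leibniz rule, every $y \in A$ satisfies
\begin{equation}
\label{eq:Leibniz}
y = w[a,b]y = w[a,by] - wb[a,y].
\end{equation}
Set $K := [A,L]$.
If $y \in [b,L]$, then $y \in K$, and also $by \in K$ by the first inclusion of Lemma~\ref{prp:Diagonal}.
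Thus \eqref{eq:Leibniz} gives $A[b,L] \subseteq A[a,K]$.
The second inclusion of Lemma~\ref{prp:Diagonal}, for the Lie ideal $K$, now yields
\[
\big[ a,A[b,L] \big] \subseteq \big[ a,A[a,K] \big] \subseteq [A,K]. \qedhere
\]
\end{proof}

\begin{thm}
\label{prp:Related}
Let $A$ be a unital \ca{} containing a left invertible commutator $[a_0,b_0]$, let $L \subseteq A$ be a Lie ideal, and set $I := A[A,L]A$.
Then
\begin{equation}
\label{eq:Main}
[A,I] = [A,[A,L]],
\end{equation}
and $L$ is related to $I$ and to no other two-sided ideal.
\end{thm}
\begin{proof}
The set of left invertible elements is open.
Hence there are open balls $U$ around $a_0$ and $V$ around $b_0$ such that $[a,b]$ is left invertible for all $a \in U$ and $b \in V$.
For these $a$ and $b$, Lemma~\ref{prp:OnePair} gives
\[
[a,c[b,x]] \in [A,[A,L]] \qquad (c \in A,\ x \in L).
\]
The left side is linear in $a$ and in $b$, and each of $U$ and $V$ spans $A$ as a vector space.
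So the same holds for all $a,b \in A$.
As $I=A[A,L]$, this says that $[A,I] \subseteq [A,[A,L]]$.
The reverse inclusion follows from $[A,L] \subseteq I$.
This proves \eqref{eq:Main}, and also that $[A,I] \subseteq L \subseteq T(I)$.

Now let $J$ be a two-sided ideal with $[A,J] \subseteq L \subseteq T(J)$.
Then $[A,L] \subseteq J$, and so $I \subseteq J$.
Taking $y \in J$ in \eqref{eq:Leibniz}, we see that $J=A[A,J]=A[A,J]A$.
Thus \eqref{eq:Main}, for the Lie ideal $J$, reads $[A,J]=[A,[A,J]]$.
Consequently,
\[
J = A[A,J] = A[A,[A,J]] \subseteq A[A,L] = I. \qedhere
\]
\end{proof}

\begin{exa}
In $M_2(\CC)$ and in $M_3(\CC)$, respectively, we have
\[
[e_{12},e_{21}] = \operatorname{diag}(1,-1), \andSep
[e_{12}+2e_{23},e_{21}+e_{32}] = \operatorname{diag}(1,1,-2).
\]
A unital $*$-homomorphism $M_2(\CC) \oplus M_3(\CC) \to A$ therefore produces an invertible commutator in $A$.
So Theorem~\ref{prp:Related} contains \cite[Theorem~2.7]{Thi26}, on which Thiel's applications to von Neumann algebras and to \ca{s} of real rank zero are based.
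\end{exa}

\section{Lie ideals in properly infinite C*-algebras}
\label{sec:PropInf}

In this section, we deduce Theorem~\ref{thm:Main}.
Recall that a unital \ca{} is \emph{properly infinite} if it contains elements $s$ and $t$ with $s^*s=t^*t=1$ and $s^*t=0$.
The second assertion of the next lemma is a special case of Pop's theorem \cite{Pop02}, and we include the known Neumann series argument for it.

\begin{lma}
\label{prp:Isometries}
Let $A$ be a unital, properly infinite \ca{}.
Then $A$ contains a left invertible commutator, and $A=[A,A]$.
\end{lma}
\begin{proof}
With $s$ and $t$ as above, we have $t^*s^*[s,t]=1$.

The map $\varphi \colon A \to A$ given by $\varphi(a) := sas^*+tat^*$ is a $*$-homomorphism, hence contractive.
Therefore the operator $2\,\mathrm{id}-\varphi$ is invertible, and each element of $A$ has the form
\[
2a-\varphi(a) = [s^*,sa] + [t^*,ta]. \qedhere
\]
\end{proof}

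\begin{thm}
\label{prp:PropInf}
Let $L$ be a Lie ideal of a unital, properly infinite \ca{} $A$, and set $I := A[A,L]A$.
Then
\[
[A,L] = [A,[A,L]] = [A,I].
\]
Thus $L$ is commutator equivalent to, embraced by, and related to $I$.
It is related to no other two-sided ideal.
\end{thm}
\begin{proof}
By Lemma~\ref{prp:Isometries} and the Jacobi identity, we have
\[
[A,L] = [[A,A],L] \subseteq [A,[A,L]] \subseteq [A,L].
\]
The same lemma shows that Theorem~\ref{prp:Related} applies, and this gives the second equality and the uniqueness of $I$.
\end{proof}

\section{Lie ideals in C*-algebras without characters}
\label{sec:NoChar}

In this section, we go beyond Theorem~\ref{thm:Main} by reading Lemma~\ref{prp:Diagonal} as a statement about Jordan derivations.
An additive map $d$ from $A$ to an $A$-bimodule is a \emph{Jordan derivation} if $d(a^2)=a \cdot d(a)+d(a) \cdot a$ for all $a \in A$.
In contrast to the previous sections, we quote two substantial results about a unital \ca{} $A$:
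\begin{itemize}
\item
If $A$ has no characters (equivalently, no ideal of codimension one), then every Jordan derivation from $A$ into a unital $A$-bimodule is a derivation \cite[Theorem~5.1]{Bre05}. No topology on the bimodule is involved.
\item
If $A$ has no tracial states, then $A=[A,A]$ \cite[Theorem~1]{Pop02}.
\end{itemize}

\begin{thm}
\label{prp:NoChar}
Let $A$ be a unital \ca{} without characters, let $L \subseteq A$ be a Lie ideal, and set $I := A[A,L]A$.
Then $[A,I] \subseteq [A,L]$, and $L$ is related to $I$ and to no other two-sided ideal.
If $A$ has no tracial states, then $[A,I]=[A,L]$.
\end{thm}
\begin{proof}
Set $K := [A,L]$.
The linear maps $f \colon A \to A/K$ form a unital $A$-bimodule $X$ with $(a \cdot f \cdot b)(c) := f(bca)$.
Fix $x \in L$, and define $d \colon A \to X$ by $d(a)(c) := c[a,x]+K$.
Then
\[
\big( a \cdot d(b) + d(a) \cdot b - d(ab) \big)(c) = [b,c[a,x]] + K
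\qquad (a,b,c \in A).
\]
By Lemma~\ref{prp:Diagonal}, this vanishes for $a=b$, so $d$ is a Jordan derivation.
By Bre\v{s}ar's theorem, it vanishes for all $a$ and $b$.
Since $I=A[A,L]$, we get $[A,I] \subseteq K \subseteq L \subseteq T(I)$.

Suppose that $L$ is also related to a two-sided ideal $J$.
Then $I \subseteq J$, and
\[
[[A,A],J] \subseteq [A,[A,J]] \subseteq [A,L] \subseteq I.
\]
For $z \in [A,A]$, $a \in A$ and $y \in J$, it follows that $[z,a]y=[z,ay]-a[z,y] \in I$.
So the two-sided ideal $P := \{ c \in A : cJ \subseteq I \}$ contains $[[A,A],A]$.
Assume that $P$ lies in a maximal ideal $M$.
Then all commutators in the simple, unital \ca{} $A/M$ are central, hence scalar.
They vanish, since the unit of a nonzero normed algebra is not a commutator \cite{Wie49}.
Thus $A/M \cong \CC$, which is excluded.
We conclude that $1 \in P$, and so $J=I$.

If $A$ has no tracial states, then $[A,L]=[[A,A],L] \subseteq [A,[A,L]] \subseteq [A,I]$ by Pop's theorem and the Jacobi identity.
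\end{proof}

\begin{rmk}
The second inclusion of Lemma~\ref{prp:Diagonal}, which underlies all of our results, amounts to the identity
\[
2[a,c[a,x]] = 2[a,[ca,x]] - [a^2,[c,x]] + [a,[a,[c,x]]].
\]
It holds in every ring, as both sides expand to $2(acax-acxa-caxa+cxa^2)$.
For a complex algebra, the operator $x \mapsto [a,c[a,x]]$ therefore always belongs to the algebra generated by the inner derivations.
This corrects Corollary~2.10 in the arXiv version of \cite{SS08}, where the opposite is asserted for the free algebra on $a$ and $c$.
\end{rmk}

\end{document}
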